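\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\real{\mathbb{R}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\la{\lambda}
\def\La{\Lambda}
\def\thre{\theta_{\rm ref}}
\def\dd{\,{\rm d}}
\def\io{\int_\Omega}
\def\bB{\mathbf{B}}
\def\bE{\mathbf{E}}
\def\bN{\mathbf{N}}
\def\bY{\mathbf{Y}}
\def\one{\mathbf{1}}
\def\dist{\mathfrak{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Global well-posedness of a phase field model for fatigue in oscillating elastoplastic beams and plates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

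\begin{abstract}
Eleuteri, Kopfov\'a and Krej\v{c}\'{\i} proved that their model for fatigue and melting in a thermo-visco-elastoplastic beam has a unique global solution. We extend this theorem to two-dimensional plates, where the system is energy critical. The heat capacity is constant, thermal bending and viscous heating are retained, and the data may be arbitrarily large. We prove existence, uniqueness, Lipschitz continuous data dependence and regularity. For the beam itself, we weaken the hypotheses on the data and remove the spatial averaging from the fatigue law.
\end{abstract}

\section*{Introduction}

Dimension reduction in elastoplasticity leads to beam and plate equations with a Prandtl-Ishlinskii hysteresis operator, see \cite{KS,GKS}. Eleuteri, Kopfov\'a and Krej\v{c}\'{\i} \cite{EKK} coupled such a beam equation with heat conduction, melting, and a fatigue variable which grows with the plastic dissipation and may decrease when the material melts. They obtained a unique strong solution on every bounded time interval; see also the later paper \cite{EGK} on the beam. For plates, unique solvability up to material failure is proved in \cite{EKK13} when the temperature is prescribed. When the temperature is an unknown, there are existence theorems, in \cite{EKK14} without and in \cite{EK18} with phase transition. To our knowledge, global solvability in a class where uniqueness holds has remained open for the plate.

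The main obstacle is not the hysteresis. With unit constants and velocity $v$, the principal part of the system is
\[
-\Delta v_t+\Delta^2v=\Delta\theta,\qquad \theta_t-\Delta\theta=|\nabla^2v|^2-\theta\Delta v .
\]
It is invariant under $v\mapsto v(sx,s^2t)$, $\theta\mapsto s^2\theta(sx,s^2t)$, and in two dimensions so is the energy $\int(\frac12|\nabla v|^2+\theta)\dd x$. The energy bound thus does not prevent concentration, and the Dafermos estimate \cite{D} used in \cite{EKK} does not close. The same difficulty occurs in planar Kelvin-Voigt thermoviscoelasticity. There, regular solutions for large data are constructed in \cite{GZ} for a heat capacity growing like a power of $\theta$. For constant heat capacity, Winkler \cite{W} has recently obtained generalized solutions, without uniqueness.

We show here that the model of \cite{EKK} is globally well posed in dimensions one and two, with constant heat capacity and no restriction on the size of the data. The new step concerns the shifted entropies $\int k\log(1+\theta/k)\dd x$. They increase with $k$ and are all bounded by the energy. As a given time $t_1$ is approached, we let $k$ grow like $1/(t_1-t)$. This yields a time $t_0$, at a controlled distance from $t_1$, at which the state is small on the scale $t_1-t_0$. A perturbation argument then bounds the solution at $t_1$. Logarithmic modifications of the entropy with a fixed shift are central in \cite{W}, and restarting from a well chosen time is an idea going back to Leray \cite{L}.

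Section \ref{phys} describes the model. The results, Theorems \ref{t1} and \ref{t2}, are stated and compared with \cite{EKK} in Section \ref{stat}. Section \ref{spac} contains the linear theory and an interpolation lemma, and Section \ref{inte} deals with the phase and fatigue variables. The a priori estimates are derived in Section \ref{esti}, and the proofs are completed in Section \ref{proo}.

\section{The model}\label{phys}

\subsection{Governing equations}

The body occupies a domain $\Omega\subset\real^d$, where $d=1$ for the beam and $d=2$ for the plate. Let $\mathbb S$ be the space of symmetric $d\times d$ matrices, with scalar product ``$:$'' and unit matrix $\one$. The unknowns are the deflection $w$, the temperature $\theta$, the liquid fraction $\chi\in[0,1]$ and the fatigue $m\ge0$. The curvature and the bending moment are
\begin{equation}\label{sig}
\ve=\nabla^2w,\qquad \sigma=\bB\ve+P[m,\ve]+\bN\ve_t-\beta(\theta-\thre)\one ,
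\end{equation}
where $\bB$ and $\bN$ are the hardening and viscosity tensors. The equations are
\begin{align}
\rho w_{tt}-\alpha\Delta w_{tt}+\dive\dive\sigma&=F,\label{s1}\\
c\theta_t-\kappa\Delta\theta&=R,\label{s2}\\
\gamma\chi_t+\partial I_{[0,1]}(\chi)&\ni \frac{L}{\thre}(\theta-\thre),\label{s3}\\
m_t+\partial I_{[0,\infty)}(m)&\ni -h(\chi_t)+\la_0D[m,\ve]+\la*D[m,\ve],\label{s4}
\end{align}
with the heat production
\begin{equation}\label{R}
R=\bN\ve_t:\ve_t-\beta\theta\tr\ve_t+D[m,\ve]+m_tK[m,\ve]-L\chi_t+g(\theta,x,t).
\end{equation}
Here $\partial I_J$ is the subdifferential of the indicator function of an interval $J$, and $(\la*D)(x)=\io\la(x-y)D(y)\dd y$. The operators $P,D,K$ are defined below. The system of \cite{EKK} is the case $d=1$, $\alpha>0$, $\la_0=0$. The choice $\la=0$, $\la_0>0$ gives a purely local fatigue law.

\subsection{Hysteresis operators}

Whenever two objects $y_1,y_2$ are compared, we write $\bar y=y_1-y_2$. We begin with a variant of the classical Lipschitz estimate for the scalar stop, cf.\ \cite{K}.

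\begin{lemma}\label{l1}
Let $J\subset\real$ be a closed interval and let $b(t,\cdot)$ be nonincreasing on $J$. For $i=1,2$, let $s_i\in L^1(0,T)$ and $y_i\in W^{1,1}(0,T)$ satisfy
\[
\dot y_i+\zeta_i=s_i+b(t,y_i),\qquad \zeta_i\in\partial I_J(y_i)\quad\text{a.e.}
\]
Then $\dot y_i\zeta_i=0$ a.e., and for all $t\in[0,T]$,
\[
\int_0^t|\bar\zeta|\dd\tau\le|\bar y(0)|+\int_0^t|\bar s|\dd\tau,\qquad
\int_0^t|\dot{\bar y}|\dd\tau\le|\bar y(0)|+2\int_0^t|\bar s|\dd\tau .
\]
\end{lemma}

\begin{proof}
We have $\dot y_i=0$ a.e.\ where $y_i\in\partial J$, and $\zeta_i=0$ elsewhere. Put $n=\bar\zeta+(b(t,y_2)-b(t,y_1))$, so that $\dot{\bar y}+n=\bar s$. Where $\bar y\neq0$, each of the two summands of $n$ vanishes or has the sign of $\bar y$. Almost everywhere on $\{\bar y=0\}$ we have $\dot{\bar y}=0$ and $n=\bar\zeta=\bar s$. In both cases $|\bar\zeta|\le|n|$ and $\frac{\rm d}{{\rm d}t}|\bar y|+|n|\le|\bar s|$. It remains to integrate.
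\end{proof}

Let $\bE,\bY$ be symmetric positive definite linear maps of $\mathbb S$. The yield condition is of von Mises type, given by the ellipsoid $Z=\{z\in\mathbb S:\bY z:z\le1\}$. For $r>0$ and $\ve\in W^{1,1}(0,T;\mathbb S)$ with $\ve(0)=0$, the stop $z_r$ and the play $\xi_r=\ve-\bE^{-1}z_r$ are defined by
\[
z_r(0)=0,\qquad z_r(t)\in rZ,\qquad \dot\xi_r:(z_r-y)\ge0\ \text{ a.e.\ for all }y\in rZ .
\]
It is well known, see \cite[Chapter I]{K}, that this problem has a unique absolutely continuous solution, and that
\begin{equation}\label{stop}
|z_r|\le Cr,\qquad |\dot z_r|+|\dot\xi_r|\le C|\dot\ve|,\qquad |\bar z_r(t)|\le Ce(t),\quad\text{where } e(t):=\int_0^t|\dot{\bar\ve}|\dd\tau ,
\end{equation}
with $C$ independent of $r$. The dissipation rate $D_r=z_r:\dot\xi_r$ satisfies $0\le D_r\le Cr|\dot\ve|$. The argument for the next estimate is essentially that of Brokate and Krej\v{c}\'{\i} \cite{BK}.

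\begin{lemma}\label{l2}
For two inputs $\ve_1,\ve_2$ and $\ell=\int_0^T|\dot\ve_1|\dd\tau$ we have $\int_0^t|\bar D_r|\dd\tau\le C(r+\ell)e(t)$. If $d=1$, the term $\ell$ can be omitted.
\end{lemma}

\begin{proof}
Put $y=\frac12\bY z_r:z_r$ and $J=(-\infty,r^2/2]$. The variational inequality means that $\dot\xi_r=\mu\bY z_r$ with $\mu\in\partial I_J(y)$. Hence
\[
\dot y+\zeta=\bY z_r:\bE\dot\ve,\qquad \zeta=\mu\,\bY z_r:\bE\bY z_r\in\partial I_J(y),\qquad 0\le\zeta\le Cr|\dot\ve| .
\]
Moreover $D_r=\mu r^2=\zeta\,\omega(z_r/r)$, where $\omega$ is a fixed Lipschitz function on $Z$ with $\omega(z)=(\bY z:\bE\bY z)^{-1}$ on $\partial Z$. By Lemma \ref{l1},
\[
\int_0^t|\bar D_r|\dd\tau\le C\int_0^t\big(|\bar\zeta|+|\dot\ve_1||\bar z_r|\big)\dd\tau\le C\int_0^t\big(r|\dot{\bar\ve}|+|\dot\ve_1||\bar z_r|\big)\dd\tau ,
\]
and we use \eqref{stop}. If $d=1$, then $D_r=\bY^{-1/2}r|\dot\xi_r|$, and we apply Lemma \ref{l1} directly to $\dot z_r+\bE\dot\xi_r=\bE\dot\ve$.
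\end{proof}

Given a weight $\vp(m,r)$, we set
\begin{align*}
P[m,\ve]&=\int_0^\infty\vp(m,r)z_r\dd r, & \mathcal V[m,\ve]&=\frac12\int_0^\infty\vp(m,r)\,\bE^{-1}z_r:z_r\dd r,\\
D[m,\ve]&=\int_0^\infty\vp(m,r)D_r\dd r, & K[m,\ve]&=-\frac12\int_0^\infty\vp_m(m,r)\,\bE^{-1}z_r:z_r\dd r .
\end{align*}
Under Hypothesis \ref{h1}\,(iii) below, the chain rule and \eqref{stop} give
\begin{gather}
P:\dot\ve=\dot{\mathcal V}+D+\dot mK,\label{pien}\\
|P|\le C,\qquad 0\le K\le C,\qquad 0\le D\le C|\dot\ve|,\qquad |\dot P|\le C(|\dot\ve|+|\dot m|),\label{pib}\\
|\bar P|+|\bar K|\le C(|\bar m|+e).\label{pil}
\end{gather}

\section{Statement of the problem}\label{stat}

We fix an arbitrary $T>0$, put $\Omega_t=\Omega\times(0,t)$, and denote the norm of $L^p(\Omega)$ by $|\cdot|_p$. As in \cite{EKK}, the body is simply supported and insulated, and it has no previous loading history. With $n$ the outer normal, we thus require
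\begin{gather}
w=0,\qquad \sigma n\cdot n=0,\qquad\partial_n\theta=0\qquad\text{on }\partial\Omega,\label{bou}\\
w=0,\quad w_t=v^0,\quad\theta=\theta^0,\quad\chi=\chi^0,\quad m=0\qquad\text{for }t=0.\label{ini}
\end{gather}
Let $V=H^2(\Omega)\cap H^1_0(\Omega)$. Let $H=H_0^1(\Omega)$ if $\alpha>0$, and $H=L^2(\Omega)$ if $\alpha=0$. We use the scalar products
\[
(v,\phi)_V=\io\bN\nabla^2v:\nabla^2\phi\dd x,\qquad (v,\phi)_H=\io(\rho v\phi+\alpha\nabla v\cdot\nabla\phi)\dd x,
\]
and identify $H$ with its dual, so that $V\subset H\subset V'$.

\begin{hypothesis}\label{h1}\hfill
\begin{itemize}
\item[\rm(i)] $\Omega=(0,1)$, or $\Omega\subset\real^2$ is a rectangle or a bounded domain with smooth boundary.
\item[\rm(ii)] $\bB,\bN,\bE,\bY$ are symmetric positive definite linear maps of $\mathbb S$. The constants $\rho,\beta,c,\kappa,L,\gamma,\thre$ are positive, and $\alpha\ge0$.
\item[\rm(iii)] $\vp$ is measurable in $r$ and of class $C^{1,1}$ in $m$, with $0\le\vp\le\tilde\vp(r)$, $0\le-\vp_m\le\vp^*(r)$, $|\vp_{mm}|\le\vp^*(r)$, and $\int_0^\infty\big((1+r)\tilde\vp+(1+r^2)\vp^*\big)\dd r<\infty$.
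\item[\rm(iv)] $0\le\la\in L^2(\real^d)$ and $\la_0\ge0$. If $d=2$, then $\la_0=0$.
\item[\rm(v)] $h:\real\to[0,\infty)$ is Lipschitz continuous and vanishes on $(-\infty,0]$.
\item[\rm(vi)] $g:[0,\infty)\times\Omega_T\to\real$ is measurable in $(x,t)$ and uniformly Lipschitz continuous in $\theta$, and $0\le g_0:=g(0,\cdot,\cdot)\in L^2(\Omega_T)$.
\item[\rm(vii)] $F\in L^2(\Omega_T)$, $v^0\in V$, $0\le\theta^0\in L^2(\Omega)$, and $\chi^0:\Omega\to[0,1]$ is measurable.
\end{itemize}
\end{hypothesis}

For the entropy $c\log(\theta/\thre)+\beta\tr\ve+L\chi/\thre$, equations \eqref{s2}--\eqref{s3} give the production rate
\[
\kappa\theta^{-2}|\nabla\theta|^2+\theta^{-1}\big(\bN\ve_t:\ve_t+D+m_tK+\gamma\chi_t^2\big).
\]
It is nonnegative if $Kh(z)\le\gamma z^2$ for all $z$. A condition of this kind is assumed in \cite{EKK} to ensure thermodynamic consistency. Our proofs do not need it.

Let $S(t)$ be the semigroup generated by $(\kappa/c)\Delta$ with the Neumann boundary condition.

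\begin{definition}\label{d1}
A solution on $[0,T]$ is a quadruple $(w,\theta,\chi,m)$ with $\theta\ge0$ and
\begin{gather*}
v:=w_t\in L^6(0,T;V)\cap W^{1,2}(0,T;V'),\\
\theta\in C([0,T];L^2(\Omega)),\qquad \chi,m\in W^{1,6}(0,T;L^2(\Omega)),
\end{gather*}
such that \eqref{ini} holds, \eqref{s3}--\eqref{s4} hold a.e., and
\begin{gather}
\frac{\rm d}{{\rm d}t}(v,\phi)_H+\io\sigma:\nabla^2\phi\dd x=\io F\phi\dd x\quad\text{a.e., for all }\phi\in V,\label{w1}\\
\theta(t)=S(t)\theta^0+\frac1c\int_0^tS(t-s)R(s)\dd s\quad\text{for all }t\in[0,T].\label{w2}
\end{gather}
\end{definition}

Our main result is the following.

\begin{theorem}\label{t1}
Under Hypothesis \ref{h1}, there is exactly one solution on $[0,T]$. If $\theta^0$ is bounded below by a positive constant, then so is $\theta$. Two solutions with data $(v_i^0,\theta_i^0,\chi_i^0,F_i)$, $i=1,2$, satisfy
\begin{equation}\label{lip}
\max_{[0,T]}\big(\|\bar w\|_V+|\bar\theta|_1+|\bar\chi|_2+|\bar m|_2\big)+\Big(\int_0^T\big(\|\bar w_t\|_V+|\bar\theta|_2\big)^{3/2}\dd t\Big)^{2/3}\le C\delta,
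\end{equation}
where
\[
\delta=\|\bar v^0\|_H+|\bar\theta^0|_1+|\bar\chi^0|_2+\int_0^T|\bar F|_2\dd t .
\]
The constant $C$ depends on these data only through an upper bound for $\|v_i^0\|_V$, $|\theta_i^0|_2$ and $\|F_i\|_{L^2(\Omega_T)}$.
\end{theorem}

For more regular data, the solution is strong.

\begin{theorem}\label{t2}
In addition to Hypothesis \ref{h1}, let $\alpha>0$, $\theta^0\in H^1(\Omega)$, and $\bN\ve=\nu\ve+\nu'(\tr\ve)\one$ with $\nu>0$, $\nu'\ge0$.
\begin{itemize}
\item[\rm(i)] We have $\nabla^2w_t\in L^4(\Omega_T)\cap C([0,T];L^2(\Omega))$ and $\nabla w_{tt},\theta_t,\nabla^2\theta\in L^2(\Omega_T)$, and \eqref{s2} holds a.e.
\item[\rm(ii)] If $F_t\in L^2(\Omega_T)$, then $\sqrt t\,\nabla^2w_{tt}$, $\sqrt t\,\sigma_t$ and $\sqrt t\,\dive\dive\sigma$ belong to $L^2(\Omega_T)$, and \eqref{s1} holds a.e. The weight $\sqrt t$ can be omitted if the initial moment $\sigma^0=\bN\nabla^2v^0-\beta(\theta^0-\thre)\one$ satisfies the compatibility condition
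\begin{equation}\label{comp}
\Big|\io\sigma^0:\nabla^2\phi\dd x\Big|\le C\|\phi\|_H\quad\text{for all }\phi\in V.
\end{equation}
\item[\rm(iii)] Let $d=1$, or let $d=2$, $\theta^0\in L^\infty(\Omega)$, $v^0\in W^{2,6}(\Omega)$, $F\in L^6(\Omega_T)$, $g_0\in L^3(\Omega_T)$. Then $\theta,\chi_t\in L^\infty(\Omega_T)$. If $\la_0=0$, then also $m_t\in L^\infty(\Omega_T)$.
\item[\rm(iv)] If $d=1$, $\chi^0\in H^1(0,1)$ and $\la$ is Lipschitz continuous, then $w_{xxxt}\in L^2(\Omega_T)$.
\end{itemize}
\end{theorem}

The main theorem of \cite{EKK} concerns the case $d=1$, $\alpha>0$, $\la_0=0$, with $\la\in C^1$, $\theta^0,\chi^0\in H^1(0,1)$, $\inf\theta^0>0$ and $F_t\in L^2(\Omega_T)$. It is written in terms of $u=\int_0^t\sigma\dd\tau$, and its regularity assertions are those of (i)--(iv) without the weight. For $d=1$, condition \eqref{comp} says that $\sigma^0\in H^1_0(0,1)$. This condition is not listed in the preprint version of \cite{EKK}, but it is implicit there: $u_{tt},u_{xxt}\in L^2(\Omega_T)$ and the boundary condition force $\sigma\in C([0,T];H_0^1(0,1))$. Like \cite{EKK}, we need positive viscosity. The local fatigue law is covered for the beam only.

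In the sequel, $C$ denotes constants depending only on $T$, on the quantities in Hypothesis \ref{h1}\,(i)--(vi), and on bounds for the norms of the data in (vii).

\section{Linear problems, interpolation}\label{spac}

Define $A:V\to V'$ by $\langle Av,\phi\rangle=(v,\phi)_V$. We regard $F(t)$ as the functional $\phi\mapsto\io F\phi\dd x$, which is an element of $H$ of norm at most $C|F(t)|_2$. Then \eqref{w1} reads
\begin{equation}\label{abs}
v_t+Av=F+G,\qquad \langle G,\phi\rangle=-\io\big(\bB\ve+P-\beta(\theta-\thre)\one\big):\nabla^2\phi\dd x .
\end{equation}
The operator $A$ is positive and self-adjoint in $V'$ with domain $V$. The spectral theorem gives
\begin{equation}\label{A1}
\|e^{-tA}\phi\|_V\le\|\phi\|_V,\qquad \|e^{-tA}\phi\|_V\le t^{-1/2}\|\phi\|_H .
\end{equation}
On any interval $(t_0,t_1)\subset(0,T)$, the solution of $y_t+Ay=f$, $y(t_0)=0$ satisfies
\begin{gather}
\max_{[t_0,t_1]}\|y\|_V+\|y_t\|_{L^2(t_0,t_1;H)}\le C\|f\|_{L^2(t_0,t_1;H)},\label{A2}\\
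\|y\|_{L^p(t_0,t_1;V)}\le C_p\|f\|_{L^p(t_0,t_1;V')},\qquad 1<p<\infty .\label{A3}
\end{gather}
The first estimate comes from testing by $y_t$. The second is de Simon's theorem on maximal regularity in Hilbert spaces \cite{dS}.

Let $\La$ be the operator $-\Delta$ with the Dirichlet boundary condition. It is an isomorphism of $V$ onto $L^2(\Omega)$. The semigroup $S(t)$ is strongly continuous in $L^1(\Omega)$ and $L^2(\Omega)$, and it preserves positivity, constants and integrals. Since $d\le2$, the usual heat kernel bounds \cite[Chapter 2]{Da} imply
\begin{equation}\label{heat}
|S(t)f|_q+|e^{-t\La}f|_q\le Ct^{-(1/p-1/q)}|f|_p,\qquad 1\le p\le q\le\infty,\quad 0<t\le T+1 .
\end{equation}

The heat source will at first only be integrable in $x$. The next lemma justifies the test functions that we use.

\begin{lemma}\label{l3}
Let $y(t)=S(t)y^0+\frac1c\int_0^tS(t-s)f(s)\dd s$, where $y^0\in L^1(\Omega)$ and $f\in L^1(\Omega_T)$, take values in a closed interval $J$. Let $\Phi\in C^2(J)$ be concave with $\Phi',\Phi''$ bounded, and let $\Psi'=\sqrt{-\Phi''}$. Then, for $0\le s<t\le T$,
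\[
c\io\Phi(y(t))\dd x-c\io\Phi(y(s))\dd x\ge\int_s^t\!\!\io\big(\kappa|\nabla\Psi(y)|^2+f\Phi'(y)\big)\dd x\dd\tau .
\]
\end{lemma}

\begin{proof}
The function $y_j=S(1/j)y$ has values in $J$, and it is a strong solution in $L^2(\Omega)$ of the Neumann problem with source $f_j=S(1/j)f$. Testing by $\Phi'(y_j)$ gives the assertion for $y_j,f_j$ with equality. As $j\to\infty$, we have $y_j(t)\to y(t)$ in $L^1(\Omega)$ for every $t$, and $y_j\to y$, $f_j\to f$ in $L^1(\Omega_T)$. The functions $\Phi'(y_j)$ are bounded and converge in measure. Thus all terms without a gradient converge, and the gradient term is weakly lower semicontinuous.
\end{proof}

For $k\ge1$, $v\in V$ and $\theta\ge0$, we define
\[
\mathcal J_k(v,\theta)=\io\Big(\kappa\Big|\nabla\log\Big(1+\frac\theta k\Big)\Big|^2+\frac{\bN\nabla^2v:\nabla^2v}{2(k+\theta)}\Big)\dd x .
\]
A bound for $\mathcal J_k$ excludes concentration on length scales below $k^{-1/2}$, in the following sense.

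\begin{lemma}\label{l4}
Let $|\theta|_1\le E_0$ and $\mathcal J_k(v,\theta)\le N_0$. Then, with $C$ depending on $E_0,N_0$ but not on $k$,
\begin{equation}\label{good}
|\theta|_2^2\le Ck,\qquad \|e^{-tA}v\|_V\le Ck^{3/8}t^{-1/8}\quad\text{for }0<t\le1/k .
\end{equation}
\end{lemma}

\begin{proof}
The estimate for $\theta$ is a scale invariant form of Trudinger's inequality \cite{Tr}, which we prove by truncation. Put $y=\log(1+\theta/k)$. For $j\ge1$, let $\mu_j$ be the measure of $\{y>j\}$, and let $n_j=\int_{\{j<y<j+1\}}|\nabla y|^2\dd x$. Then
\[
\sum_{j\ge1}\mu_j\le|y|_1\le E_0/k,\qquad \sum_{j\ge1}n_j\le N_0/\kappa .
\]
The embedding $W^{1,1}(\Omega)\subset L^2(\Omega)$, applied to $\min\{(y-j)^+,1\}$, gives
$\mu_{j+1}^{1/2}\le C(n_j^{1/2}\mu_j^{1/2}+\mu_j)$. Hence $\mu_{j+1}\le C(n_j+\mu_j)\mu_j$. By the inequality between the geometric and arithmetic means,
\[
\mu_{j+1}\le\mu_1\prod_{i=1}^jC(n_i+\mu_i)\le\frac{E_0}{k}\Big(\frac Cj\Big)^j .
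\]
Since $\theta\le ke^y$, it follows that
\[
|\theta|_4^4\le(ek)^3E_0+k^4\sum_{j\ge1}e^{4(j+1)}\mu_j\le Ck^3,\qquad |\theta|_2^2\le|\theta|_1^{2/3}|\theta|_4^{4/3}\le Ck .
\]

Next, $\La v=(k+\theta)^{1/2}f$ with $|f|_2\le C$. Let $f_1$ and $f_2$ be the parts of $\La v$ on $\{\theta\le k\}$ and on $\{\theta>k\}$, respectively. Then
\[
|f_1|_2\le Ck^{1/2},\qquad |f_2|_{8/5}\le C|\theta|_4^{1/2}|f|_2\le Ck^{3/8}.
\]
For $0<s\le1/k$, we obtain from \eqref{heat} that
\begin{gather*}
|e^{-s\La}\La v|_2\le C(k^{1/2}+k^{3/8}s^{-1/8})\le Ck^{3/8}s^{-1/8},\\
\|e^{-s\La}\La v\|_H\le C|\La^{1/2}e^{-s\La}\La v|_2\le Cs^{-1/2}|e^{-s\La/2}\La v|_2\le Ck^{3/8}s^{-5/8}.
\end{gather*}
We write $v=e^{-t\La}v+\int_0^te^{-s\La}\La v\dd s$. The first term is bounded in $V$ by $Ck^{3/8}t^{-1/8}$, and the second is bounded in $H$ by $Ck^{3/8}t^{3/8}$. Now \eqref{A1} completes the proof.
\end{proof}

\section{The phase and fatigue variables}\label{inte}

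In this section, $T'\le T$, and $(v,\theta)$ is an arbitrary element of
\[
\mathcal X_{T'}=L^6(0,T';V)\times L^6(0,T';L^2(\Omega)).
\]
We put
\[
\ve=\int_0^t\nabla^2v\dd\tau,\qquad a(t)=1+\|v(t)\|_V+|\theta(t)|_2 .
\]
Since $\theta$ may now change sign, we replace $\theta$ by $\theta^+$ in \eqref{R}.

\begin{lemma}\label{l5}
The inclusions \eqref{s3}--\eqref{s4} with $\chi(0)=\chi^0$, $m(0)=0$ have a unique solution $\chi,m\in W^{1,6}(0,T';L^2(\Omega))$. Its values up to time $t$ depend only on those of $(v,\theta)$ up to time $t$. Moreover, with a constant $C_0>0$,
\begin{gather}
|\chi_t|_2+|m_t|_2\le Ca,\qquad |R-g_0|_1\le Ca^2,\label{up}\\
R\ge\tfrac12\bN\ve_t:\ve_t-C_0\big(\theta^++(\theta^+)^2\big)\quad\text{a.e.}\label{low}
\end{gather}
\end{lemma}

\begin{proof}
For a.e.\ $x$, the inclusion \eqref{s3} defines $\chi(x,\cdot)$ as the output of a scalar stop. By Lemma \ref{l1}, $\gamma\chi_t$ equals either $0$ or $L(\theta-\thre)/\thre$. Therefore
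\begin{equation}\label{chi}
|\chi_t|\le C(1+|\theta|),\qquad\chi_t\le C\theta^+,\qquad0\le h(\chi_t)\le C\theta^+ .
\end{equation}
Given $0\le\tilde m\in C([0,T'];L^2(\Omega))$, replace $m$ by $\tilde m$ in the convolution term of \eqref{s4}. For a.e.\ $x$ we get a scalar inclusion whose right hand side is Lipschitz continuous in $m$, with the integrable constant $C|\ve_t(x,\cdot)|$. Picard iteration yields a unique solution $m$, measurable in $x$. Again $m_t$ equals either $0$ or the right hand side, so that
\begin{equation}\label{mt}
-C\theta^+\le m_t\le C(\la_0|\ve_t|+\la*|\ve_t|).
\end{equation}
We have $|\la*f|_2\le C|f|_1$, and $D[m,\ve]$ is nonincreasing in $m$. For two choices of $\tilde m$, Lemma \ref{l1} thus gives
\[
|m_1(t)-m_2(t)|_2\le C\int_0^t|\ve_t|_2\,|\tilde m_1-\tilde m_2|_2\dd\tau .
\]
Hence an iterate of the map $\tilde m\mapsto m$ is a contraction, on $[0,T']$ as well as on each $[0,t]$. This proves the first two assertions. Estimates \eqref{up}--\eqref{low} follow from \eqref{pib}, \eqref{chi}, \eqref{mt}, Hypothesis \ref{h1}\,(vi) and Young's inequality.
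\end{proof}

\begin{lemma}\label{l6}
Let $(v_i,\theta_i)\in\mathcal X_{T'}$ and $\chi_i^0$ be given for $i=1,2$. Put $a=a_1+a_2$ and $\dist=\|\bar v\|_V+|\bar\theta|_2$. Then, for $t\le T'$,
\begin{equation}\label{dif}
\big(|\bar\ve|_2+|\bar P|_2+|\bar\chi|_2+|\bar m|_2\big)(t)+\int_0^t|\bar R|_1\dd\tau\le C\Big(|\bar\chi^0|_2+\int_0^ta\,\dist\dd\tau\Big),
\end{equation}
where $C$ depends also on an upper bound for $\|a\|_{L^6(0,T')}$.
\end{lemma}

\begin{proof}
Let $Q(t)$ be the bracket on the right hand side. Let $e(x,t)$ and $\ell(x)$ be as in \eqref{stop} and Lemma \ref{l2}, and put $\mu(x,t)=\int_0^t|\bar m_t|\dd\tau$. By Lemma \ref{l1},
\begin{equation}\label{dchi}
\int_0^t|\bar\chi_t|\dd\tau\le|\bar\chi^0|+C\int_0^t|\bar\theta|\dd\tau .
\end{equation}
Minkowski's inequality shows that this function and $e(t)$ are bounded in $L^2(\Omega)$ by $CQ(t)$, and that $|\ell|_2\le C$. We split $\bar D=D'+D''$, where
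\[
D'=D[m_1,\ve_1]-D[m_2,\ve_1],\qquad D''=D[m_2,\ve_1]-D[m_2,\ve_2].
\]
Then $|D'|\le C|\ve_{1,t}|\mu$. Lemma \ref{l2} gives $\int_0^t|D''|\dd\tau\le C(1+\ell)e$, and also $\la_0\int_0^t|D''|\dd\tau\le Ce$, because $\la_0=0$ unless $d=1$. In particular,
\begin{equation}\label{dD}
\int_0^t|\bar D|_1\dd\tau\le CQ(t)+C\int_0^ta|\mu|_2\dd\tau .
\end{equation}
We apply Lemma \ref{l1} to \eqref{s4} with $b(t,y)=\la_0D[y,\ve_1](t)$, and obtain
\begin{equation}\label{dm}
\mu\le Ce+C\int_0^t\big(|\bar\chi_t|+|\overline{\la*D}|\big)\dd\tau .
\end{equation}
By \eqref{dchi}--\eqref{dm}, $|\mu(t)|_2\le CQ(t)+C\int_0^ta|\mu|_2\dd\tau$. Gronwall's lemma yields $|\mu(t)|_2\le CQ(t)$, and then $|\bar P(t)|_2+|\bar K(t)|_2\le CQ(t)$ by \eqref{pil}. Finally,
\[
|\bar R|_1\le Ca\,\dist+|\bar D|_1+C|\bar m_t|_1+|m_{2,t}|_2|\bar K|_2+L|\bar\chi_t|_1 ,
\]
and the time integral of each term is at most $CQ(t)$.
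\end{proof}

\section{A priori estimates}\label{esti}

We consider a solution on $[0,T']$ with $T'\le T$. No constant in this section depends on $T'$.

\subsection{Positivity of the temperature}\label{posi}

As in \cite{EKK}, we compare $\theta$ with the solution of an ordinary differential equation,
\[
c\dot p=-C_0(p+p^2),\qquad p(0)=\operatorname*{ess\,inf}\theta^0\ge0 .
\]
The function $y=\theta-p$ solves the heat equation with a nonnegative initial value and the source $f=R+C_0(p+p^2)$. By \eqref{low}, $f\ge0$ on $\{y<0\}$. In Lemma \ref{l3}, we take $J=\real$ and a nondecreasing $\Phi$ which vanishes on $[0,\infty)$ and is negative elsewhere. Then $\io\Phi(y(t))\dd x\ge0$, that is, $\theta\ge p$. If $p(0)>0$, we have $p\ge p(T)>0$.

This argument does not use the sign of $\theta$. Hence the condition $\theta\ge0$ in Definition \ref{d1} holds automatically when \eqref{R} is written with $\theta^+$.

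\subsection{The energy estimate}

We test \eqref{abs} by $v$, integrate \eqref{w2} over $\Omega$, and use \eqref{pien}. This gives
\[
\frac{\rm d}{{\rm d}t}\Big(\frac12\|v\|_H^2+\io\Big(\frac12\bB\ve:\ve+\beta\thre\tr\ve+\mathcal V+c\theta+L\chi\Big)\dd x\Big)=\io(Fv+g)\dd x .
\]
Since $\mathcal V,\theta,\chi\ge0$ and $g\le g_0+C\theta$, Gronwall's lemma provides a constant $E_0$ such that
\begin{equation}\label{en}
\|v(t)\|_H+|\ve(t)|_2+|\theta(t)|_1\le E_0,\qquad\text{and hence}\qquad\|G(t)\|_{V'}\le C(1+|\theta(t)|_2).
\end{equation}

\subsection{The shifted entropy estimate}

For $k\ge1$ and $z\ge0$, put $\Phi_k(z)=k\log(1+z/k)$. Then
\begin{equation}\label{mono}
0\le\Phi_k(z)\le\Phi_{2k}(z)\le z .
\end{equation}
We use Lemma \ref{l3} with $\Phi=\Phi_k$, so that $\Phi'(z)=k/(k+z)$ and $\Psi(z)=\sqrt k\log(1+z/k)$. Since $(\theta+\theta^2)/(k+\theta)\le\theta$, we infer from \eqref{low} and \eqref{en} that
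\begin{equation}\label{ent}
c\io\Phi_k(\theta(t))\dd x-c\io\Phi_k(\theta(s))\dd x\ge k\int_s^t\big(\mathcal J_k(v,\theta)-C_0E_0\big)\dd\tau .
\end{equation}
We fix $N_0=C_0E_0+1$.

\begin{lemma}\label{l7}
Let $0<\eta<t_1\le T'$. Then there are an integer $0\le j\le2cE_0/\eta$ and a time $t_0\in(t_1-2^{-j}\eta,t_1)$ such that $v(t_0)\in V$ and $\mathcal J_{2^j}(v(t_0),\theta(t_0))\le N_0$.
\end{lemma}

\begin{proof}
Put $s_j=t_1-2^{-j}\eta$ and $W_j=c\io\Phi_{2^j}(\theta(s_j))\dd x$. Then $0\le W_j\le cE_0$. If $\mathcal J_{2^j}>N_0$ a.e.\ in $(s_j,s_{j+1})$, then \eqref{mono} and \eqref{ent} give
\[
W_{j+1}\ge c\io\Phi_{2^j}(\theta(s_{j+1}))\dd x\ge W_j+2^j(s_{j+1}-s_j)=W_j+\frac\eta2 .
\]
There are more than $2cE_0/\eta$ integers $j$ in $[0,2cE_0/\eta]$, so this cannot happen for all of them.
\end{proof}

\subsection{Higher order estimates}

\begin{proposition}\label{p1}
Every solution on $[0,T']$ satisfies
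\begin{equation}\label{main}
\max_{[0,T']}|\theta|_2+\|v\|_{L^6(0,T';V)}\le C .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a short time estimate.} Let $0\le t_0<t_1\le T'$ and $t_1-t_0\le\tau\le1$. For $t\in[t_0,t_1]$, put
\[
M(t)=\max_{[t_0,t]}|\theta|_2,\qquad U=\Big(\int_0^\tau\|e^{-sA}v(t_0)\|_V^6\dd s\Big)^{1/6}.
\]
We restart \eqref{abs} at $t_0$. By \eqref{A2}, \eqref{A3} and \eqref{en},
\[
\|a\|_{L^6(t_0,t)}\le U+C\tau^{1/6}(1+M(t)).
\]
We also restart \eqref{w2} at $t_0$. By \eqref{heat}, \eqref{up} and H\"older's inequality,
\begin{align}
|\theta(t)|_2&\le|\theta(t_0)|_2+\frac1c\int_{t_0}^t|g_0|_2\dd s+C\int_{t_0}^t(t-s)^{-1/2}a^2(s)\dd s\nonumber\\
&\le|\theta(t_0)|_2+C+C\tau^{1/6}\|a\|_{L^6(t_0,t)}^2 .\label{duh}
\end{align}
Thus the continuous function $y=\tau^{1/2}M$ satisfies
\begin{equation}\label{boot}
y(t)\le C_1\big(X+y^2(t)\big),\qquad X:=\tau^{1/2}(1+|\theta(t_0)|_2)+\tau^{2/3}U^2,
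\end{equation}
where $C_1\ge1$ is independent of $t_0,t_1,\tau$. If $X<1/(4C_1^2)$, then $y(t_0)\le X<1/(2C_1)$, and \eqref{boot} prevents $y$ from taking the value $1/(2C_1)$. Consequently,
\begin{equation}\label{small}
X<\frac1{4C_1^2}\quad\Longrightarrow\quad|\theta(t_1)|_2\le\tau^{-1/2}.
\end{equation}

\emph{Step 2: the choice of $t_0$.} Let $\eta\in(0,1]$ and $t_1\in(0,T']$. If $t_1\le\eta$, we take $t_0=0$ and $\tau=\eta$. Then \eqref{A1} gives
\[
X\le\eta^{1/2}(1+|\theta^0|_2)+\eta\|v^0\|_V^2 .
\]
If $t_1>\eta$, we take $j$ and $t_0$ from Lemma \ref{l7}, and put $k=2^j$, $\tau=\eta/k$. Lemma \ref{l4} gives $|\theta(t_0)|_2\le Ck^{1/2}$ and $U^2\le Ck^{3/4}\tau^{1/12}$, so that
\[
X\le C\big((k\tau)^{1/2}+(k\tau)^{3/4}\big)=C(\eta^{1/2}+\eta^{3/4}).
\]
In both cases $X\le C_2\eta^{1/2}$, where $C_2$ is independent of $\eta$ and $t_1$. We fix $\eta$ with $C_2\eta^{1/2}<1/(4C_1^2)$. Then \eqref{small} yields
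\[
|\theta(t_1)|_2\le\eta^{-1/2}\,2^{cE_0/\eta}\qquad\text{for all }t_1\in(0,T'].
\]
The bound for $v$ now follows from \eqref{abs}--\eqref{A3} and \eqref{en}.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{proo}

For $(v,\theta)\in\mathcal X_{T'}$, we define $\Gamma(v,\theta)=(\hat v,\hat\theta)$ as follows. We compute $\ve,\chi,m,P,R$ from $(v,\theta)$ by Lemma \ref{l5}, and let $\hat\theta$ be the right hand side of \eqref{w2}. Then $\hat v$ is the solution of $\hat v_t+A\hat v=F+G$, $\hat v(0)=v^0$, where $G$ is formed as in \eqref{abs} from $\ve$, $P$ and $\hat\theta$.

The estimate used in \eqref{duh} shows that $\hat\theta\in C([0,T'];L^2(\Omega))$, and $\hat v\in L^6(0,T';V)$ by \eqref{A1}--\eqref{A3}. In view of Subsection \ref{posi}, the solutions on $[0,T']$ correspond exactly to the fixed points of $\Gamma$.

Consider two arguments of $\Gamma$, possibly with different data, and use the notation of Lemma \ref{l6}. Since $t^{-1/2}\in L^{3/2}(0,T)$, we obtain from \eqref{heat}, \eqref{A1} and \eqref{A3} that
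\begin{gather*}
|\hat\theta_1-\hat\theta_2|_1(t)+\|\hat\theta_1-\hat\theta_2\|_{L^{3/2}(0,t;L^2(\Omega))}\le C\Big(|\bar\theta^0|_1+\int_0^t|\bar R|_1\dd s\Big),\\
\|\hat v_1-\hat v_2\|_{L^{3/2}(0,t;V)}\le C\Big(\|\bar v^0\|_H+\int_0^t|\bar F|_2\dd s+\|\bar G\|_{L^{3/2}(0,t;V')}\Big),
\end{gather*}
where $\|\bar G\|_{V'}\le C(|\bar\ve|_2+|\bar P|_2+|\hat\theta_1-\hat\theta_2|_2)$. Put $\hat\dist=\|\hat v_1-\hat v_2\|_V+|\hat\theta_1-\hat\theta_2|_2$. By \eqref{dif},
\begin{equation}\label{con}
|\hat\theta_1-\hat\theta_2|_1(t)+\|\hat\dist\|_{L^{3/2}(0,t)}\le C\Big(\delta+\int_0^ta\,\dist\dd s\Big),
\end{equation}
with $C$ depending on a bound for $\|a\|_{L^6(0,T')}$. On an interval $I$ of length at most $\tau$, H\"older's inequality gives
\begin{equation}\label{hol}
\int_Ia\,\dist\dd s\le\tau^{1/6}\|a\|_{L^6(I)}\|\dist\|_{L^{3/2}(I)} .
\end{equation}

\subsection{Existence}

Suppose that a solution is given on $[0,t_0]$, where $0\le t_0<T$; for $t_0=0$ nothing is assumed. We extend it to $[0,t_1]$, $t_1=\min\{t_0+\tau,T\}$, with $\tau>0$ independent of $t_0$.

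Let $\mathcal B$ be the set of all $(v,\theta)\in\mathcal X_{t_1}$ which agree with the given solution on $(0,t_0)$ and satisfy
\[
\|v\|_{L^6(t_0,t_1;V)}\le\varrho,\qquad\|\theta\|_{L^6(t_0,t_1;L^2(\Omega))}\le1 .
\]
By Fatou's lemma, $\mathcal B$ is complete in the metric $\|\dist\|_{L^{3/2}(t_0,t_1)}$.

Let $(v,\theta)\in\mathcal B$. Then $\Gamma(v,\theta)$ agrees with the given solution on $(0,t_0)$. By \eqref{main}, \eqref{up} and \eqref{heat},
\[
\max_{[0,t_1]}|\hat\theta|_2\le C_3(1+\varrho^2),\qquad\max_{[0,t_1]}|\ve|_2\le C(1+\tau^{5/6}\varrho).
\]
Assume that
\begin{equation}\label{tau}
C_3\tau^{1/6}(1+\varrho^2)\le1,\qquad\tau^{5/6}\varrho\le1 .
\end{equation}
Then $\|\hat\theta\|_{L^6(t_0,t_1;L^2(\Omega))}\le1$, and $G$ is bounded in $L^6(0,t_1;V')$ independently of $\varrho$ and $t_0$. By \eqref{A1}--\eqref{A3}, $\|\hat v\|_{L^6(0,t_1;V)}\le C_4$, with $C_4$ independent of $\varrho$ and $t_0$. We choose $\varrho=C_4$, and then $\tau$ satisfying \eqref{tau}. Thus $\Gamma$ maps $\mathcal B$ into itself.

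By \eqref{con} with $\delta=0$ and \eqref{hol}, the Lipschitz constant of $\Gamma$ on $\mathcal B$ is at most $C\tau^{1/6}$. After decreasing $\tau$, independently of $t_0$, we obtain a contraction. Its fixed point is the required extension, and finitely many steps give a solution on $[0,T]$. The lower bound for $\theta$ was proved in Subsection \ref{posi}.

\subsection{Uniqueness and continuous dependence}

For two solutions we have $\hat\dist=\dist$, and $\|a\|_{L^6(0,T)}\le C$ by \eqref{main}. Put $Y(t)=\|\dist\|_{L^{3/2}(0,t)}$. By \eqref{con} and \eqref{hol},
\[
Y(t+\tau)\le C\delta+CY(t)+C\tau^{1/6}Y(t+\tau)\qquad\text{for }0\le t<t+\tau\le T .
\]
Starting from $Y(0)=0$ and taking steps with $C\tau^{1/6}\le1/2$, we get $Y(T)\le C\delta$. The remaining terms in \eqref{lip} are estimated by \eqref{dif} and \eqref{con}. Uniqueness is the case $\delta=0$. Theorem \ref{t1} is proved.\hfill$\square$

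\subsection{Regularity}

We now assume the hypotheses of Theorem \ref{t2}, and use three classical facts. Let $1<q<\infty$.
\begin{itemize}
\item[(a)] $\La$ is an isomorphism of $W^{2,q}(\Omega)\cap W_0^{1,q}(\Omega)$ onto $L^q(\Omega)$, see \cite[Chapter 2]{G}.
\item[(b)] If $U_t+\nu_1\La U=f$, $U(0)=0$ and $\nu_1>0$, then $\|\La U\|_{L^q(\Omega_T)}\le C\|f\|_{L^q(\Omega_T)}$, see \cite[Chapter IV]{LSU}.
\item[(c)] For $v,\phi\in V$ we have $\io\nabla^2v:\nabla^2\phi\dd x=\io\La v\,\La\phi\dd x-\int_{\partial\Omega}\mathfrak k\,\partial_nv\,\partial_n\phi\dd s$, where $\mathfrak k$ is the curvature of $\partial\Omega$, see \cite[Section 3.1]{G}.
\end{itemize}
For the interval and the rectangle, odd reflection reduces these statements to the periodic case, and $\mathfrak k=0$.

\begin{lemma}\label{l8}
Let $q=4$, or let $q=6$, $v^0\in W^{2,6}(\Omega)$ and $F\in L^6(\Omega_T)$. If $\theta\in L^q(\Omega_T)$, then $\ve_t\in L^q(\Omega_T)$.
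\end{lemma}

\begin{proof}
First let $v$ solve the linear problem \eqref{w1}, $v(0)=v^0$, with $\sigma=\bN\nabla^2v+\Sigma$ and a given $\Sigma\in L^q(\Omega_T)$. Then $v\in L^q(0,T;V)$ by \eqref{A1}--\eqref{A3}. Traces of $H^1(\Omega)$ functions belong to $L^q(\partial\Omega)$. Hence, by (a), the functional
\[
\phi\mapsto-\io\Sigma:\nabla^2\phi\dd x+\nu\int_{\partial\Omega}\mathfrak k\,\partial_nv\,\partial_n\phi\dd s
\]
is bounded by $C(|\Sigma|_q+\|v\|_V)|\La\phi|_{q'}$, where $q'=q/(q-1)$. It therefore equals $\io y\La\phi\dd x$ for some $y\in L^q(\Omega_T)$.

Put $U=\alpha v+\rho\La^{-1}v$ and $\nu_1=(\nu+\nu')/\alpha$. Since $(v,\phi)_H=\io U\La\phi\dd x$, identity (c) turns \eqref{w1} into
\[
U_t+\nu_1\La U=(y+\nu_1\rho v)+\La^{-1}F .
\]
Let $U_1$ be the solution with right hand side $y+\nu_1\rho v$ and zero initial value. Then $\La U_1\in L^q(\Omega_T)$ by (b). The function $\psi=\La(U-U_1)$ solves
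\[
\psi_t+\nu_1\La\psi=F,\qquad\psi(0)=\alpha\La v^0+\rho v^0 .
\]
Thus $\psi\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H_0^1(\Omega))\subset L^4(\Omega_T)$. In the case $q=6$, we have $\psi\in L^6(\Omega_T)$ by \eqref{heat}. Since $\alpha\La v=\La U-\rho v$, we conclude from (a) that $\nabla^2v\in L^q(\Omega_T)$.

For $v^0=0$ and $F=0$, these estimates and \eqref{A3} show that the causal linear map $\mathcal T:\Sigma\mapsto\nabla^2v$ is bounded in $L^s(\Omega_T)$ for $s=q$ and $s=2$. The solution of the full problem satisfies
\[
\ve_t=f+\mathcal K\ve_t,\qquad\mathcal Kz:=\mathcal T\Big(\bB\int_0^tz\dd\tau\Big),
\]
where $f\in L^q(\Omega_T)$ is the contribution of $v^0$, $F$ and $\Sigma=P-\beta(\theta-\thre)\one$. For $s=2,q$ we have $\|\mathcal Kz\|_{L^s(\Omega_t)}^s\le C\int_0^t\|z\|_{L^s(\Omega_\tau)}^s\dd\tau$, so the norm of $\mathcal K^j$ in $L^s(\Omega_T)$ is at most $((CT)^j/j!)^{1/s}$. Hence $\ve_t=\sum_{j\ge0}\mathcal K^jf$ in $L^2(\Omega_T)$, and the series converges in $L^q(\Omega_T)$.
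\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) By \eqref{up}, $R-g_0\in L^3(0,T;L^1(\Omega))$. The norm of $S(t):L^1\to L^4$ is at most $Ct^{-3/4}\in L^{12/11}(0,T)$, and that of $S(t):L^2\to L^4$ is at most $Ct^{-1/4}\in L^2(0,T)$. Since $\theta^0\in L^4(\Omega)$, Young's convolution inequality in \eqref{w2} gives $\theta\in L^4(\Omega_T)$. By Lemma \ref{l8}, $\ve_t\in L^4(\Omega_T)$, and so $R\in L^2(\Omega_T)$. The $L^2$ theory of the heat equation shows that
\[
\theta_t,\nabla^2\theta\in L^2(\Omega_T),\qquad\theta\in C([0,T];H^1(\Omega)),
\]
and that \eqref{s2} and the Neumann condition hold a.e.

By \eqref{pib} and \eqref{up}, we now have $G\in W^{1,2}(0,T;V')$. The function $y=v-A^{-1}G$ satisfies $y_t+Ay=F-A^{-1}G_t\in L^2(0,T;H)$ and $y(0)\in V$. Hence $y$, and with it $v$, belongs to $W^{1,2}(0,T;H)\cap C([0,T];V)$.

(ii) We have $F+G\in W^{1,2}(0,T;V')$, so that
\[
v_t(t)=e^{-tA}\psi+\int_0^te^{-(t-s)A}(F_t+G_t)(s)\dd s,\qquad\psi=F(0)+G(0)-Av^0\in V' .
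\]
The integral term is in $L^2(0,T;V)$ by \eqref{A3}. The spectral theorem gives $\sqrt t\,e^{-tA}\psi\in L^2(0,T;V)$, and the weight is not needed if $\psi\in H$. The latter condition is \eqref{comp}. The assertions on $\sigma$ follow by differentiating \eqref{sig} in time and by comparison in \eqref{s1}.

(iii) For $d=1$, the temperature is bounded by (i). For $d=2$, part (i) gives $\theta\in L^6(\Omega_T)$. Then $\ve_t\in L^6(\Omega_T)$ by Lemma \ref{l8}. In both cases $\la*|\ve_t|$ is bounded, since $\la\in L^2(\real^d)$ and $\ve_t\in C([0,T];L^2(\Omega))$. For $d=2$, it follows from \eqref{chi} and \eqref{mt} that $R\in L^3(\Omega_T)$. The norm of $S(t):L^3\to L^\infty$ is at most $Ct^{-1/3}\in L^{3/2}(0,T)$, so $\theta$ is bounded by \eqref{w2}. The bounds for $\chi_t$ and $m_t$ follow from \eqref{chi} and \eqref{mt}.

(iv) For $\psi\in H^1(0,1)$, we choose $\phi\in V$ in \eqref{w1} with $\phi_x=\psi-\int_0^1\psi\dd x$. This gives $|\int_0^1\sigma\psi_x\dd x|\le C(\|v_t\|_H+|F|_2)|\psi|_2$, whence $\sigma_x\in L^2(\Omega_T)$.

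Let the bar now denote the difference between the values at $x+\eta$ and at $x$, for $\eta>0$. The pointwise estimates \eqref{pil}, \eqref{dchi} and \eqref{dm} hold with the same proofs, and $|\overline{\la*D}|\le C\eta|\ve_t|_1\le C\eta$. From \eqref{sig} we thus obtain
\[
|\bar\ve_t|\le C\Big(\eta+|\bar\chi^0|+|\bar\sigma|+|\bar\theta|+\int_0^t\big(|\bar\theta|+|\bar\ve_t|\big)\dd\tau\Big).
\]
By Gronwall's lemma, the norm of $\bar\ve_t$ in $L^2((0,1-\eta)\times(0,T))$ is at most $C\eta$. Hence $w_{xxxt}=\ve_{xt}\in L^2(\Omega_T)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M. Brokate, P. Krej\v{c}\'{\i}, Wellposedness of kinematic hardening models in elastoplasticity, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 32 (1998), 177--209.

\bibitem{D} C. M. Dafermos, Global smooth solutions to the initial-boundary value problem for the equations of one-dimensional nonlinear thermoviscoelasticity, \emph{SIAM J. Math. Anal.} 13 (1982), 397--408.

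\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{dS} L. de Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine, \emph{Rend. Sem. Mat. Univ. Padova} 34 (1964), 205--223.

\bibitem{EGK} M. Eleuteri, C. Gavioli, J. Kopfov\'a, Fatigue and phase transition in an oscillating elastoplastic beam, \emph{Math. Model. Nat. Phenom.} 15 (2020), 41.

\bibitem{EK18} M. Eleuteri, J. Kopfov\'a, On a new model for fatigue and phase transition in an oscillating elastoplastic plate, \emph{J. Differential Equations} 265 (2018), 1839--1874.

\bibitem{EKK13} M. Eleuteri, J. Kopfov\'a, P. Krej\v{c}\'{\i}, Fatigue accumulation in an oscillating plate, \emph{Discrete Contin. Dyn. Syst. Ser. S} 6 (2013), 909--923.

\bibitem{EKK14} M. Eleuteri, J. Kopfov\'a, P. Krej\v{c}\'{\i}, Fatigue accumulation in a thermo-visco-elastoplastic plate, \emph{Discrete Contin. Dyn. Syst. Ser. B} 19 (2014), 2091--2109.

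\bibitem{EKK} M. Eleuteri, J. Kopfov\'a, P. Krej\v{c}\'{\i}, A new phase field model for material fatigue in an oscillating elastoplastic beam, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 2465--2495; arXiv:1312.2891.

\bibitem{GZ} J. A. Gawinecki, W. M. Zaj\c{a}czkowski, Global regular solutions to two-dimensional thermoviscoelasticity, \emph{Commun. Pure Appl. Anal.} 15 (2016), 1009--1028.

\bibitem{G} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{GKS} R. B. Guenther, P. Krej\v{c}\'{\i}, J. Sprekels, Small strain oscillations of an elastoplastic Kirchhoff plate, \emph{Z. Angew. Math. Mech.} 88 (2008), 199--217.

\bibitem{K} P. Krej\v{c}\'{\i}, \emph{Hysteresis, Convexity and Dissipation in Hyperbolic Equations}, Gakk\=otosho, Tokyo, 1996.

\bibitem{KS} P. Krej\v{c}\'{\i}, J. Sprekels, Elastic-ideally plastic beams and Prandtl-Ishlinskii hysteresis operators, \emph{Math. Methods Appl. Sci.} 30 (2007), 2371--2393.

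\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{L} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{Tr} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} 17 (1967), 473--483.

\bibitem{W} M. Winkler, Global solvability and stabilization in multi-dimensional small-strain nonlinear thermoviscoelasticity, arXiv:2602.05964 (2026).

\end{thebibliography}

\end{document}
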